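# Kirillov Projectors, Yangians, and Quantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalmykov's Kirillov projector maps any Whittaker module over the mirabolic subalgebra of $\mathfrak{gl}_N$ onto its Whittaker vectors. We show that it equals $\sum_k(-1)^k\binom Dk$ for one quadratic element $D$, and that the same formula gives a projector for every reductive Lie algebra and every nilpotent element. The kernel can be described by a Lie subalgebra for every nilpotent orbit of $\mathfrak{gl}_N$. For the principal orbit of a simple Lie algebra we classify such subalgebras: they exist only for $\mathfrak{sl}_N$ and $\mathfrak{sp}_4$. We also solve two problems posed by Kalmykov by constructing Kirillov projectors for the Yangian and for $\mathrm U_q(\mathfrak{gl}_N)$. As an application, we obtain the Cremmer–Gervais $R$-matrix from a quantum Kostant–Whittaker reduction.

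## 1 Introduction

The Cremmer–Gervais $R$-matrix [CG] is a non-standard solution of the quantum Yang–Baxter equation in type A, discovered in Toda field theory. Kalmykov [K1] derived its rational degeneration from Whittaker modules. His main tool is the *Kirillov projector*, which does for Whittaker vectors what the extremal projector [AST] does for highest weight vectors.

We recall its properties, translated to left modules. Let $\mathfrak m_N\subset\mathfrak{gl}_N$ be the *mirabolic* subalgebra of matrices with zero last column. An $\mathfrak m_N$-module $W$ is *Whittaker* if the elements $E_{ij}-\delta_{i,j+1}$, $i>j$, act locally nilpotently. Their common kernel is denoted by $\mathrm{Wh}(W)$. The main theorem of that paper [K1, Theorem 5.3] gives, for every $(u_1,\dots,u_{N-1})$, a unique operator $P$ on $W$ which is the identity on $\mathrm{Wh}(W)$ and satisfies
$$(E_{ij}-\delta_{i,j+1})P=0\quad(i>j),\qquad P(E_{ij}-\delta_{ij}u_i)=0\quad(i\le j<N).\tag{1.1}$$
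It is constructed as a product of $\binom N2$ series in quantum minors.

This theorem concerns one nilpotent orbit in one type. Moreover, [K1] leaves two problems open. The first is whether there is an analog for the Yangian that does not rest on the evaluation homomorphism. The second is to find a $q$-analog that produces the Cremmer–Gervais matrix itself; the $q$-deformed reduction is still described as missing in [K2]. We extend the theorem in all of these directions.

The first result is Theorem 3.1.

**Theorem A.** *Let $\mathfrak g$ be a reductive Lie algebra and $e$ a nilpotent element with a good grading. There is an explicit quadratic element $D\in\mathrm U(\mathfrak g)$ that acts diagonalizably on every generalized Whittaker module $W$, with eigenvalues in $\mathbf Z_{\ge0}$ and kernel $\mathrm{Wh}(W)$. The series*
$$P=\sum_{k\ge0}(-1)^k\binom Dk\tag{1.2}$$
*terminates on each vector and projects $W$ onto $\mathrm{Wh}(W)$. The same holds for $\mathfrak m_N$, where (1.2) is the Kirillov projector.*

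The second relation in (1.1) identifies $\ker P$ with $\mathfrak a^uW$, where $\mathfrak a$ is a Lie subalgebra, $u$ is a character of $\mathfrak a$, and $\mathfrak a^u=\{y-u(y)\mid y\in\mathfrak a\}$. Proposition 3.3 and Theorem 4.2 show how far this property extends.

**Theorem B.**

1. *Every nilpotent element of $\mathfrak{gl}_N$ has a good grading and a subalgebra $\mathfrak a$ such that $W=\mathrm{Wh}(W)\oplus\mathfrak a^uW$ for all Whittaker modules $W$ and all characters $u$. The projection is given by (1.2).*
2. *For the principal nilpotent element of a simple Lie algebra $\mathfrak g$, such a subalgebra exists if and only if $\mathfrak g\cong\mathfrak{sl}_N$ or $\mathfrak{sp}_4$. It is then unique up to an automorphism of $\mathfrak g$.*

As in [K1], the modules here are taken over the asymptotic enveloping algebra $\mathrm U_\hbar(\mathfrak g)$. In part (2), no grading or algebraicity is assumed of $\mathfrak a$. We do not classify these subalgebras for non-principal orbits.

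Next, let $\mathrm Y(\mathfrak m_N)$ be the subalgebra of the Yangian generated by the coefficients of $t_{ij}(u)$, $j<N$. Fix series $\psi_1,\dots,\psi_{N-1}\in u^{-1}\mathbf C[[u^{-1}]]$ with leading coefficient $1$. A Whittaker vector is a solution of $t_{ij}(u)w=\delta_{i,j+1}\psi_j(u)w$ for $i>j$. Theorem 5.2 solves the first problem.

**Theorem C.** *Nonzero Whittaker modules over $\mathrm Y(\mathfrak m_N)$ exist if and only if all $\psi_j$ equal one series $\psi$. In that case $\mathrm{Wh}$ is an equivalence with the category of vector spaces. For any $a_i\in1+u^{-1}\mathbf C[[u^{-1}]]$ with $a_i/\psi$ polynomial, each Whittaker module carries a unique operator $P$ which is the identity on Whittaker vectors and satisfies*
$$\bigl(t_{ij}(u)-\delta_{i,j+1}\psi(u)\bigr)P=0\quad(i>j),\qquad P\bigl(t_{ij}(u)-\delta_{ij}a_i(u)\bigr)=0\quad(i\le j<N).$$
*It is again given by (1.2).*

The case $\psi=u^{-1}$ is (1.1). Theorems 6.2 and 7.3 solve the second problem.

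**Theorem D.** *Suppose that $q$ is not a root of unity. Every Whittaker module over the mirabolic subalgebra of $\mathrm U_q(\mathfrak{gl}_N)$ carries a unique projector satisfying the $q$-analog of (1.1), given by an explicit product over the positive roots. It trivializes the quantum Kostant–Whittaker reduction, and the resulting $R$-matrix is the Cremmer–Gervais matrix.*

Let us compare these results with earlier work. That some natural projection onto Whittaker vectors exists for reductive $\mathfrak g$ follows from the equivalences of Kostant [Ko2] and Skryabin [Sk], or from Losev's decomposition theorem [Lo]. The content of Theorem A is the closed formula. Its proof uses a shifted form of the Kazhdan filtration (see [GG]), and the formula resembles Zhelobenko's expression of the extremal projector through the Casimir element [Z]. Explicit constructions for the subregular orbit of $\mathfrak{gl}_N$ and for the minimal orbit appear in [KL] and [Li].

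For quantum groups, Whittaker characters, projection operators and a Skryabin-type equivalence are due to Sevostyanov [S1, S2, S3]. Theorem D adds the mirabolic version, the second family of relations with the resulting uniqueness, and the $R$-matrix. Its proof adapts the row-by-row analysis of the $p$-adic mirabolic group [BZ] and the Hecke algebra argument of [K1, Section 6.3].

**Structure of the paper.** In Section 2, we prove formula (1.2) for a class of filtered algebras. In Section 3, we apply it to Lie algebras, and in Section 4, we prove the classification. Section 5 treats the Yangian and Section 6 the quantum group. In Section 7, we compute the $R$-matrix. We work over the complex numbers $\mathbf C$ and write $n=N-1\geq 1$.

## 2 Kirillov projector: general setup

Let $\mathcal A=\bigcup_{k\in\mathbf Z}F_k$ be an algebra with an increasing filtration, so that $1\in F_0$ and $F_jF_k\subset F_{j+k}$.

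**Definition 2.1.** A *Weyl system* consists of positive integers $c_1,\dots,c_d$ and elements $X_i\in F_{-c_i}$, $Y_i\in F_{c_i}$ such that

- **(W1)** $F_{-k}=\sum_iF_{c_i-k}X_i$ for all $k>0$;
- **(W2)** $[X_i,Y_j]-\delta_{ij}\in F_{c_j-c_i-1}$, $\ [X_i,X_j]\in F_{-c_i-c_j-1}$, $\ [Y_i,Y_j]\in F_{c_i+c_j-1}$.

The system is *closed* if in addition

- **(W3)** $[Y_i,Y_j]\in\sum_kY_kF_{c_i+c_j-c_k-1}$.

A module $W$ is *locally nilpotent* if each vector is killed by all sufficiently long words in the $X_i$. Put
$$\mathrm{Wh}(W)=\bigcap_i\ker X_i,\qquad D=\sum_ic_iY_iX_i.$$
For $a\in\mathbf Z_{\ge0}^d$, write $Y^a=Y_1^{a_1}\cdots Y_d^{a_d}$ and $|a|=\sum a_ic_i$.

**Theorem 2.2.** *Let $W$ be a locally nilpotent module.*

1. *Each vector of $W$ is uniquely a finite sum $\sum_aY^aw_a$ with $w_a\in\mathrm{Wh}(W)$.*
2. *The operator $D$ is diagonalizable, with eigenvalues in $\mathbf Z_{\ge0}$ and kernel $\mathrm{Wh}(W)$. The series (1.2) terminates on each vector and is the projection onto $\mathrm{Wh}(W)$ along $DW$.*
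3. *If the system is closed, then $DW=\sum_iY_iW$. Hence (1.2) is the unique linear operator which is the identity on $\mathrm{Wh}(W)$ and satisfies $X_iP=0=PY_i$ for all $i$.*

*Proof.* Put $W_k=\{w\mid F_{-k-1}w=0\}$. Then $W_{-1}=0$ and $F_jW_k\subset W_{j+k}$. By (W1), $W_0=\mathrm{Wh}(W)$. Iterating (W1) shows that $F_{-k}$ lies in the left ideal generated by the words $X_{i_1}\cdots X_{i_p}$ with $c_{i_1}+\dots+c_{i_p}\ge k$. Hence $W=\bigcup_k W_k$.

By (W2), $X_i$ and $Y_i$ induce operators $\xi_i$ and $\eta_i$ on $\mathrm{gr}\,W$, of degrees $-c_i$ and $c_i$, that satisfy the relations of the Weyl algebra. The common kernel of the $\xi_i$ is $W_0$. Indeed, suppose that $k>0$, $w\in W_k$, and $X_iw\in W_{k-c_i-1}$ for all $i$. Then
$$F_{-k}w=\sum_iF_{c_i-k}X_iw\subset W_{-1}=0,$$
so $w\in W_{k-1}$.

By Kashiwara's lemma, a module over the Weyl algebra on which the $\xi_i$ are locally nilpotent is freely generated over $\mathbf C[\eta_1,\dots,\eta_d]$ by their common kernel. Thus
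$$\mathrm{gr}\,W=\mathbf C[\eta_1,\dots,\eta_d]\otimes W_0.$$
This proves (1) and shows that $W_m$ is spanned by the $Y^aW_0$ with $|a|\le m$.

The element $D\in F_0$ acts on $\mathrm{gr}_kW$ as $\sum c_i\eta_i\,\partial/\partial\eta_i=k$. So $D(D-1)\cdots(D-k)$ kills $W_k$, and $\ker D=W_0$. On $W_k$, the series (1.2) therefore reduces to
$$\sum_{j=0}^k(-1)^j\binom Dj=\prod_{j=1}^k\Bigl(1-\frac Dj\Bigr).$$
This proves (2).

Let $W^+$ be the span of the $Y^aW_0$ with $a\ne0$. Assuming (W3), we show that $Y_iW_m\subset W^+$ by induction on $c_i+m$. Take $w\in W_0$ and $|a|\le m$. Moving $Y_i$ to its place in $Y_iY^aw$ gives an element of $W^+$ plus terms $Y^b[Y_i,Y_j]Y^{b'}w$ with $|b|+c_j+|b'|\le m$. Each such term lies in $\sum_kY_kW_{c_i+m-c_k-1}$. This follows from (W2) if $b\ne0$ and from (W3) if $b=0$. The induction hypothesis now applies.

We obtain $DW\subset\sum Y_iW\subset W^+$. The outer spaces are both complements to $W_0$, so all three coincide. ∎

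## 3 Lie algebras

### 3.1 Arbitrary nilpotent elements

Let $\mathfrak g=\bigoplus_j\mathfrak g_j$ be a finite-dimensional $\mathbf Z$-graded Lie algebra, and let $\psi\in\mathfrak g^*$ vanish on $\mathfrak g_j$ for $j\ne-2$. We assume that the radical of the form
$$\omega(x,y)=\psi([x,y])$$
lies in $\mathfrak g_{\ge0}$. For reductive $\mathfrak g$ and $\psi=(e,\cdot)$, this says that the grading is good for $e$. The Dynkin grading is an example.

Split $\mathfrak g_{-1}=\mathfrak l\oplus\mathfrak l'$ into Lagrangian subspaces and put $\mathfrak n=\mathfrak l\oplus\mathfrak g_{\le-2}$. Then $\psi$ is a character of $\mathfrak n$.

The $\mathbf C[\hbar]$-algebra $\mathrm U_\hbar(\mathfrak g)$ is generated by $\mathfrak g$ with relations $xy-yx=\hbar[x,y]$. A module $W$ without $\hbar$-torsion is *Whittaker* if the operators $\hbar^{-1}(x-\psi(x))$, $x\in\mathfrak n$, preserve $W$ and each vector is killed by all sufficiently long products of them. Ordinary Whittaker modules are those on which $\hbar=1$.

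We assign *weights* as follows. If $\mathfrak g_{-1}=0$, then $\mathfrak g_j$ has weight $j+1$. Otherwise $\mathfrak g_j$ has weight $4(j+1)$ for $j\ne-1$, while $\mathfrak l$ and $\mathfrak l'$ have weights $-1$ and $1$. In both cases:

- $\mathfrak n$ is the part of negative weight, and weight $0$ does not occur;
- $\omega$ pairs only opposite weights;
- all components of $[x,y]$ have weight less than $\mathrm{wt}\,x+\mathrm{wt}\,y$.

In the second case, the last property follows from $4(i+j+1)+1<4(i+1)+4(j+1)-2$.

Choose a basis $x_i$ of $\mathfrak n$ with weights $-c_i$, and elements $y_i$ of weights $c_i$ with $\omega(x_i,y_j)=\delta_{ij}$. They exist by the assumption on the radical. For arbitrary $u_i\in\mathbf C[\hbar]$, put
$$D=\hbar^{-1}\sum_ic_i\,(y_i-u_i)\bigl(x_i-\psi(x_i)\bigr).\tag{3.1}$$

**Theorem 3.1.** *On every Whittaker module $W$, the operator (3.1) is diagonalizable with eigenvalues in $\mathbf Z_{\ge0}$ and kernel $\mathrm{Wh}(W)$, and (1.2) is the projection onto $\mathrm{Wh}(W)$ along $DW$.*

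*If the $y_i$ span a Lie subalgebra $\mathfrak a$ and $u\colon y_i\mapsto u_i$ is a character, then $DW=\mathfrak a^uW$.*

*Proof.* Put $X_i=\hbar^{-1}(x_i-\psi(x_i))$ and $Y_i=y_i-u_i$. Let $\mathcal A\subset\mathrm U_\hbar(\mathfrak g)[\hbar^{-1}]$ be the $\mathbf C[\hbar]$-subalgebra generated by the $X_i$, of weights $-c_i$, and by the vectors of positive weight in $\mathfrak g$. It acts on $W$. Let $F_k$ be the $\mathbf C[\hbar]$-span of the words of weight at most $k$.

By the three properties above, the commutator of two generators is a $\mathbf C[\hbar]$-linear combination of generators whose weights are less than the sum of the two weights. The only exception is the scalar term $\omega(x_i,y)$ in $[X_i,y]$, which occurs only in total weight $0$. This gives (W2).

By induction on length, $F_k$ is spanned by the words of weight at most $k$ in which all $X_i$ stand on the right. Such a word of negative weight ends in some $X_i$. This gives (W1).

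Under the last hypothesis, $[Y_i,Y_j]=\hbar\bigl([y_i,y_j]-u([y_i,y_j])\bigr)$ is a combination of the $Y_k$ with $c_k<c_i+c_j$. This gives (W3). Now apply Theorem 2.2. ∎

### 3.2 Type A

**Example 3.2.** Let $\mathfrak g=\mathfrak m_N$, with $\deg E_{ij}=2(j-i)$ and $\psi(E_{ij})=\delta_{i,j+1}$. Then
$$\omega(E_{ij},E_{km})=\delta_{kj}\delta_{i,m+1}-\delta_{im}\delta_{k,j+1}.$$
For $k\le m\le n$ and $k'\le m'\le n$, a telescoping sum gives
$$\omega\Bigl(\sum_{s=0}^{n-m}E_{m+1+s,\,k+s},\ E_{k'm'}\Bigr)=\delta_{kk'}\delta_{mm'}.\tag{3.2}$$
So $\omega$ is non-degenerate, and Theorem 3.1 applies with $\mathfrak a=\mathrm{span}(E_{km}\mid k\le m\le n)$. By uniqueness, the operator (1.1) is given by (1.2) with
$$D=\hbar^{-1}\sum_{k\le m\le n}(2m-2k+1)(E_{km}-\delta_{km}u_k)\sum_{s=0}^{n-m}(E_{m+1+s,\,k+s}-\delta_{km}).$$
The antiautomorphism $E_{ij}\mapsto-(-1)^{i-j}E_{ij}$ converts this to the right modules of [K1].

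**Proposition 3.3.** *Every nilpotent $e\in\mathfrak{gl}_N$ has an even good grading and a graded subalgebra $\mathfrak a$ with $\mathfrak g_{\ge0}=\mathfrak a\oplus\mathfrak g^e$. Consequently $W=\mathrm{Wh}(W)\oplus\mathfrak a^uW$ for all Whittaker modules $W$ and all characters $u\colon\mathfrak a\to\mathbf C[\hbar]$.*

*Proof.* Take a Jordan basis $e^jv_a$, $0\le j<\lambda_a$, of $\mathbf C^N$, and give $e^jv_a$ degree $2(j-\lambda_a)$. Then $e\in\mathfrak g_2$, and $\mathfrak g_{\ge0}$ is the stabilizer of the flag $(\ker e^k)_k$. It contains the centralizer $\mathfrak g^e$, so the grading is good.

Consider the map
$$\mathfrak g_{\ge0}\to\bigoplus_a\ker e^{\lambda_a},\qquad x\mapsto(xv_a)_a.$$
It is bijective on $\mathfrak g^e=\mathrm{End}_{\mathbf C[e]}(\mathbf C^N)$. Its kernel $\mathfrak a$ is a graded subalgebra, and it is complementary to $\mathfrak g^e$.

The form $\omega$ is non-degenerate on $\mathfrak g/\mathfrak g^e\cong\mathfrak n\oplus\mathfrak a$, and both summands are isotropic. So the $y_i$ can be chosen to form a basis of $\mathfrak a$, and Theorem 3.1 applies. ∎

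This choice of $\mathfrak a$ is suggested by the block companion slices of [MV].

## 4 Kirillov subalgebras

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be simple of rank $r$, with adjoint group $G$ and the usual subgroups $H$, $N_\pm$, $B_\pm$. Let $e$ be the sum of the simple root vectors and $\psi=(e,\cdot)$. We grade $\mathfrak g$ by $\mathrm{ad}\,2\rho^\vee$, so that $\mathfrak n=\mathfrak n_-$. A dot denotes the adjoint action.

**Definition 4.1.** A Lie subalgebra $\mathfrak a\subset\mathfrak g$ is a *Kirillov subalgebra* if $W=\mathrm{Wh}(W)\oplus\mathfrak aW$ for every Whittaker module $W$ over $\mathrm U_\hbar(\mathfrak g)$.

The group $N_-$ acts on Whittaker modules, compatibly with its action on $\mathfrak g$, and fixes the Whittaker vectors. So the definition is invariant under conjugation by $N_-$. For a set $\Sigma$ of positive roots, put
$$\mathfrak a_\Sigma=\mathfrak h\oplus\bigoplus_{\alpha>0,\ \alpha\notin\Sigma}\mathfrak g_\alpha.$$

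**Theorem 4.2.** *The Kirillov subalgebras are exactly the $N_-$-conjugates of $\mathfrak a_\Sigma$ in the following cases:*

- *$\mathfrak g=\mathfrak{sl}_N$, and $\Sigma=\{\epsilon_j-\epsilon_N\mid j<N\}$ or $\Sigma=\{\epsilon_1-\epsilon_j\mid j>1\}$;*
- *$\mathfrak g=\mathfrak{sp}_4$, and $\Sigma=\{\epsilon_1-\epsilon_2,\ 2\epsilon_1\}$.*

*For each of them, $W=\mathrm{Wh}(W)\oplus\mathfrak a^uW$ holds for all characters $u$.*

Each listed $\mathfrak a_\Sigma$ is a subalgebra complementary to $\mathfrak g^e$ in $\mathfrak b_+$. Indeed, $\mathfrak g^e$ is spanned by the positive powers of $e$ for $\mathfrak{sl}_N$, and by $e$ and the highest root vector for $\mathfrak{sp}_4$. So Theorem 3.1 applies as in Proposition 3.3. The rest of this section proves the converse.

Let $\pi\colon\mathfrak g\to\mathfrak c=\mathrm{Spec}\,\mathbf C[\mathfrak g]^G$ be the adjoint quotient. We use the following results of Kostant [Ko1, Ko2].

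- **(F1)** Any $\mathrm{ad}\,\rho^\vee$-stable complement $V$ to $[\mathfrak g,e]$ lies in $\mathfrak n_-$, and the maps $e+V\to\mathfrak c$ and $N_-\times(e+V)\to e+\mathfrak b_-$ are isomorphisms. In particular, $\ker d\pi_e=[\mathfrak g,e]$.
- **(F2)** For $x\in e+\mathfrak b_-$, the centralizer $G^x$ is connected, abelian and of dimension $r$.
- **(F3)** We have $\mathfrak g^e\subset\mathfrak n_+$, and the eigenvalues of $\mathrm{ad}\,\rho^\vee$ on $\mathfrak g^e$ are the exponents.

### 4.1 Classical limit

Fix a Kirillov subalgebra $\mathfrak a$ and put $S=(e+\mathfrak b_-)\cap\mathfrak a^\perp$.

**Lemma 4.3.** *The map $\pi\colon S\to\mathfrak c$ is an isomorphism.*

*Proof.* Let $Q$ be the $\mathrm U_\hbar(\mathfrak g)$-module induced from the character $\psi$ of $\mathfrak n_-$. It is Whittaker, and $Q/\hbar Q=\mathbf C[e+\mathfrak b_-]$. The image of $\mathrm{Wh}(Q)$ consists of $N_-$-invariants and contains the image of the center. By (F1), it is $\mathbf C[\mathfrak g]^G$.

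Reducing $Q=\mathrm{Wh}(Q)\oplus\mathfrak aQ$ modulo $\hbar$ gives $\mathbf C[e+\mathfrak b_-]=\mathbf C[\mathfrak g]^G\oplus I$, where $I$ is the ideal of the affine subspace $S$. ∎

By (F1), it follows that $N_-\times S\to e+\mathfrak b_-$ is an isomorphism. After conjugating $\mathfrak a$ by $N_-$, we may assume that $e\in S$. Then $S=e+V$ with $V=\mathfrak b_-\cap\mathfrak a^\perp=(\mathfrak n_-+\mathfrak a)^\perp$.

**Lemma 4.4.** *We have $\mathfrak a\cap\mathfrak n_-=0$ and $\dim\mathfrak a=\dim\mathfrak n_-$. For $x\in S$, we have $\mathfrak a\cap\mathfrak g^x=0$ and $\mathfrak a^\perp=V\oplus[\mathfrak a,x]$. Moreover, $\mathfrak a$ is the Lie algebra of a closed connected subgroup $A\subset G$.*

*Proof.* For $x\in S$, we have $\mathfrak b_-=V\oplus[\mathfrak n_-,x]$, and $\mathrm{ad}\,x$ is injective on $\mathfrak n_-$. If $y\in\mathfrak a\cap\mathfrak n_-$, then $[y,x]\in V$, so $y=0$. Since $\dim V=r$, this also gives $\dim\mathfrak a$.

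An element of $\mathfrak a\cap\mathfrak g^x$ is orthogonal to $V$ and to $[\mathfrak n_-,x]$. So it lies in $\mathfrak n_-$ and vanishes. The map $d\pi_x$ is injective on $V$ and kills $[\mathfrak a,x]$. A dimension count now gives the decomposition of $\mathfrak a^\perp$.

Suppose that $z\in\mathfrak g$ normalizes $\mathfrak a$. The function $(z,\cdot)$ on $\mathfrak a^\perp$ is $\mathfrak a$-invariant, and it agrees on $S$ with some $f\in\mathbf C[\mathfrak g]^G$. The set $\exp(\mathfrak a)\cdot S$ contains an analytic open subset of $\mathfrak a^\perp$, so the two functions agree on $\mathfrak a^\perp$. As $f$ has no linear term, we get $z\in\mathfrak a$. Thus $\mathfrak a$ is the Lie algebra of its normalizer in $G$. ∎

### 4.2 Homogeneity

**Proposition 4.5.** *The element $\rho^\vee$ belongs to $\mathfrak a$.*

*Proof.* We construct a second, homogeneous section of $\pi$ inside $\mathfrak a^\perp$ and compare it with $S$.

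*Step 1: a homogeneous section.* We have $e\in\mathfrak a^\perp$ and $d\pi_e(e)=0$. By Lemma 4.4, $e=[h,e]$ for some $h\in\mathfrak a$. Then $h\in\rho^\vee+\mathfrak g^e$. By (F2) and (F3), $h=g\cdot\rho^\vee$ for some $g\in G^e\subset N_+$. It suffices to show that $g=1$.

Choose an $\mathrm{ad}\,h$-stable complement $V'$ to $[\mathfrak a,e]$ in $\mathfrak a^\perp$, and put $S'=e+V'$. The map $d\pi_e$ is bijective on $V'$, so (F1) applies to $g^{-1}\cdot V'$. Hence $S'\to\mathfrak c$ is an isomorphism and $g^{-1}\cdot S'\subset e+\mathfrak b_-$. Let $s\colon\mathfrak c\to S$ and $s'\colon\mathfrak c\to S'$ be the inverses of $\pi$. There is a morphism $\gamma\colon\mathfrak c\to N_-$ with
$$s'(c)=g\gamma(c)\cdot s(c),\qquad\gamma(0)=1.$$

The action map $A\times S\to\mathfrak a^\perp$ is étale by Lemma 4.4. The map $A\times S'\to\mathfrak a^\perp$ is étale at $(1,e)$. It is then étale everywhere, because the $\mathbf C^*$-action $x\mapsto t\,(t^{-h}\cdot x)$ contracts $S'$ to $e$ and $t^h\in A$. So $O=A\cdot S$ and $O'=A\cdot S'$ are open in $\mathfrak a^\perp$, and $O'$ is stable under scaling.

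*Step 2: $S\subset O'$.* The set $Z=\mathfrak a^\perp\setminus O'$ is closed and stable under $A$ and under scaling. Suppose that $x\in S\cap Z$. For all but finitely many $t$, we have $tx\in O\cap Z$, and hence $\pi(tx)\in\pi(S\cap Z)$. The last set is closed, so it contains $0$. This gives $e\in Z$, which is false.

*Step 3: comparison.* Consider
$$\Gamma=\{(a,c)\in A\times\mathfrak c\mid a\cdot s(c)=s'(c)\}.$$
It is the pullback of $A\times S\to\mathfrak a^\perp$ along $s'$, so it is étale over $\mathfrak c$. By Step 2, it surjects onto $\mathfrak c$. On $\Gamma$, define
$$j(a,c)=a^{-1}g\gamma(c)\in G^{s(c)}.$$
The stabilizers $A\cap G^{s(c)}$ are fibers of one étale morphism, so their orders divide a fixed integer $m$. By (F2), $j(a,c)^m$ depends only on $c$.

There is a morphism $\nu\colon\mathfrak h\to N_-$ with $s(\pi(\mu))=\nu(\mu)\cdot(e+\mu)$ and $\nu(0)=1$. Since $[\mathfrak b_+,e+\mu]\subset\mathfrak n_+$, the centralizer of $e+\mu$ in $\mathfrak b_+$ has dimension at least $r$. So $G^{e+\mu}\subset B_+$ by (F2). Let $\tau$ be the image of
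$$\nu(\mu)^{-1}\,j(a,\pi(\mu))^m\,\nu(\mu)$$
in $H=B_+/N_+$. This is a morphism on $\Gamma\times_{\mathfrak c}\mathfrak h$, constant on the fibers of the étale surjection to $\mathfrak h$. It therefore descends to $\mathfrak h$. A morphism from an affine space to a torus is constant. Evaluating at $a=1$, $\mu=0$ gives $\tau=1$, because $g\in N_+$.

For regular $\mu$, the element $e+\mu$ is $N_+$-conjugate to $\mu$, so $G^{e+\mu}\to H$ is injective. Thus $j^m=1$ on a dense subset of $\Gamma$, and hence everywhere. At $(1,0)$, this says that $g^m=1$. As $g$ is unipotent, $g=1$. ∎

### 4.3 Proof of Theorem 4.2

By Proposition 4.5, $\mathfrak a$ is graded. Lemma 4.4 then gives $\mathfrak b_+=\mathfrak a\oplus\mathfrak g^e$. By (F3), $\mathfrak h\subset\mathfrak a$, so $\mathfrak a=\mathfrak a_\Sigma$ for a set $\Sigma$ of $r$ roots whose heights are the exponents. In particular, $\Sigma$ contains the highest root $\theta$. Since $\mathfrak a$ is a subalgebra, positive roots $\alpha,\beta$ satisfy
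$$\alpha+\beta\in\Sigma\ \Longrightarrow\ \alpha\in\Sigma\ \text{ or }\ \beta\in\Sigma.\tag{4.1}$$

Let $h^\vee$ be the dual Coxeter number. Since $\langle2\rho,\theta^\vee\rangle=2h^\vee-2$, there are $h^\vee-2$ disjoint pairs of positive roots with sum $\theta$. So (4.1) gives $h^\vee\le r+1$. By the table of dual Coxeter numbers, $\mathfrak g$ has type $A_r$ or $C_r$, and equality holds. Therefore every root in $\Sigma\setminus\{\theta\}$ is a summand of $\theta$.

*Type $C_r$.* The exponents are odd and $\theta=2\epsilon_1$. If $r\ge3$, the root $\epsilon_1-\epsilon_3$ has height $2$ and is not in $\Sigma$. Applying (4.1) twice gives first $\epsilon_1+\epsilon_3\in\Sigma$ and then $2\epsilon_3\in\Sigma$. But $2\epsilon_3$ is not a summand of $\theta$. If $r=2$, the root $\epsilon_1+\epsilon_2$ has height $2$, so $\Sigma=\{\epsilon_1-\epsilon_2,2\epsilon_1\}$.

*Type $A_{N-1}$.* The set $\Sigma$ has one root of each height, and each has the form $\epsilon_1-\epsilon_j$ or $\epsilon_j-\epsilon_N$. For $N\ge3$, up to the diagram automorphism, the root of height $N-2$ is $\epsilon_2-\epsilon_N$. Then (4.1) forces $\epsilon_j-\epsilon_N\in\Sigma$ for $2<j<N$. ∎

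## 5 Yangian

### 5.1 Definitions and statement

From now on $\hbar=1$. The Yangian $\mathrm Y(\mathfrak{gl}_N)$ is generated by the coefficients of the series $t_{ij}(u)=\sum_{r\ge0}t_{ij}^{(r)}u^{-r}$, where $t^{(0)}_{ij}=\delta_{ij}$. Its relations have the equivalent forms [M, Chapter 1]
$$(u-v)[t_{ij}(u),t_{km}(v)]=t_{kj}(u)t_{im}(v)-t_{kj}(v)t_{im}(u)=t_{im}(v)t_{kj}(u)-t_{im}(u)t_{kj}(v),\tag{5.1}$$
$$[t_{ij}^{(r)},t_{km}^{(s)}]=\sum_{p=0}^{\min(r,s)-1}\bigl(t_{kj}^{(p)}t_{im}^{(r+s-1-p)}-t_{kj}^{(r+s-1-p)}t_{im}^{(p)}\bigr).\tag{5.2}$$
Let $\mathrm Y(\mathfrak m_N)$ be the subalgebra generated by the $t_{ij}^{(r)}$ with $j\le n$.

Fix nonzero series $\psi_1,\dots,\psi_n\in u^{-1}\mathbf C[[u^{-1}]]$. After conjugating by a diagonal matrix, we may assume that $\psi_j$ has leading term $u^{-l_j}$. The *constraints* are the coefficients of $t_{ij}(u)-\delta_{i,j+1}\psi_j(u)$ for $i>j$. Their common kernel in a module $W$ is denoted by $\mathrm{Wh}(W)$.

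**Definition 5.1.** A $\mathrm Y(\mathfrak m_N)$-module $W$ is *Whittaker* if it is generated by $\mathrm{Wh}(W)$ and each vector is killed by all sufficiently long products of constraints.

Remark 5.4 shows that the generation condition cannot be dropped.

**Theorem 5.2.** *Nonzero Whittaker modules exist if and only if $\psi_1=\dots=\psi_n=:\psi$. In that case $\mathrm{Wh}$ is an equivalence from Whittaker modules to vector spaces.*

*Let $a_1,\dots,a_n\in1+u^{-1}\mathbf C[[u^{-1}]]$ be such that each $a_i/\psi$ is a polynomial. Then each Whittaker module carries a unique operator $P$ which is the identity on Whittaker vectors and satisfies*
$$\bigl(t_{ij}(u)-\delta_{i,j+1}\psi(u)\bigr)P=0\quad(i>j),\qquad P\bigl(t_{ij}(u)-\delta_{ij}a_i(u)\bigr)=0\quad(i\le j\le n).$$
*For $\psi=u^{-l}$ and $a_k=\sum_r a_k^{(r)}u^{-r}$, it is given by (1.2) with*
$$D=\sum_{k\le m\le n}\sum_{r=1}^l\bigl(2l(m-k)+2r-1\bigr)\bigl(t_{km}^{(r)}-\delta_{km}a_k^{(r)}\bigr)\sum_{s=0}^{n-m}\bigl(t^{(l+1-r)}_{m+1+s,\,k+s}-\delta_{km}\delta_{r1}\bigr).$$

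An automorphism $t_{ij}(u)\mapsto f(u)t_{ij}(u)$, with $f\in1+u^{-1}\mathbf C[[u^{-1}]]$, reduces any $\psi$ to the form $u^{-l}$.

### 5.2 Truncation

**Proposition 5.3.** *If a nonzero Whittaker module $W$ exists, then all $\psi_j$ equal one series $\psi$, and all $t_{ij}(u)/\psi(u)$ act on $W$ as polynomials in $u$.*

*Proof.* The coefficients of $C_j(u)=t_{j+1,j}(u)/\psi_j(u)-1$ are linear combinations of constraints, so they are locally nilpotent. Take $0\neq w\in\mathrm{Wh}(W)$. Let $\phi(v)$ be either $t_{kj}(v)w/\psi_j(v)$ or, if $j<n$, $t_{j+1,j+1}(v)w/\psi_j(v)$. The two forms of (5.1) give, respectively,
$$C_j(u)\phi(v)=\pm\frac{\phi(u)-\phi(v)}{u-v}.\tag{5.3}$$
Compare the coefficients of $u^{-1}v^{-s}$ for $s\ge1$. The coefficient of $u^{-1}$ in $C_j$ acts on the coefficient of $v^{-s}$ in $\phi$ as $\mp1$. By local nilpotence, the latter coefficient vanishes. So $\phi$ is a polynomial.

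In particular, $t_{j+1,j+1}(v)w/\psi_i(v)$ is a polynomial for both $i=j$ and $i=j+1$, with leading term $v^{l_i}w$. By (5.3), the coefficient of $u^{l_i-1}$ in $C_i(u)$ maps it to $\pm w$. Apply each of these two operators to the other polynomial. We find that $\psi_j/\psi_{j+1}$ and its inverse are polynomials, so $\psi_j=\psi_{j+1}$.

We may now assume that $\psi=u^{-l}$. Let $W'$ be the space of vectors killed by all $t_{ij}^{(r)}$ with $r>l$, $j\le n$. We have shown that $\mathrm{Wh}(W)\subset W'$. For $r>l$, the terms of (5.2) have $r+s-1-p>l$ and $p<s$. Induction on $s$ therefore gives $t_{km}^{(s)}W'\subset W'$. Hence $W'=W$. ∎

### 5.3 Proof of Theorem 5.2

Let $\psi=u^{-l}$, and let $\mathcal A$ be the quotient of $\mathrm Y(\mathfrak m_N)$ by the ideal generated by the $t_{ij}^{(r)}$, $r>l$. By Proposition 5.3, Whittaker modules are $\mathcal A$-modules.

*The filtration.* Use the generators
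$$\tau_{ij}^{(r)}=t_{ij}^{(r)}-\delta_{i,j+1}\delta_{rl},\qquad1\le r\le l.$$
Give $\tau_{ij}^{(r)}$ degree $d=l(j-i)+r$ and weight $2d-1$. The generators of negative weight are exactly the constraints. Let $F_k$ be the span of the words of weight at most $k$.

The scalars $t_{ii}^{(0)}$ and $\delta_{i,j+1}\delta_{rl}$ occur in degree $0$. So (5.2) expresses the commutator of generators of degrees $d$ and $d'$ through words of degree $d+d'-1$. Such a word of length $p$ has weight $(2d-1)+(2d'-1)-p$. Thus the commutator has smaller weight than the product, apart from its scalar term. For $[\tau_{ij}^{(r)},\tau_{km}^{(s)}]$, this scalar term is
$$\delta_{r+s,\,l+1}\ \omega(E_{ij},E_{km}).\tag{5.4}$$

Order the generators so that the constraints come last. By induction on the sum of the superscripts, $F_k$ is spanned by the ordered monomials of weight at most $k$.

*The Weyl system.* For $k\le m\le n$ and $1\le r\le l$, put
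$$Y_{km}^{(r)}=\tau_{km}^{(r)}-\delta_{km}a_k^{(r)},\qquad X_{km}^{(r)}=\sum_{s=0}^{n-m}\tau^{(l+1-r)}_{m+1+s,\,k+s},\qquad c_{km}^{(r)}=2l(m-k)+2r-1.$$
The $X$'s are obtained from the generators of negative weight by a unitriangular substitution preserving weights. An ordered monomial of negative weight ends in such a generator, so (W1) holds. Condition (W2) follows from (5.4) and (3.2).

For (W3), let $i\le j$ and $k\le m$. If $k<j$, every nonzero term of (5.2) begins with a generator $Y_{kj}^{(p)}$, and the weight count above gives (W3). If $i<m$, exchange the two generators. In the remaining case $i=j=k=m$, and the commutator vanishes.

Theorem 2.2 now gives all assertions about $P$.

*The universal module.* Let $Q$ be the quotient of $\mathcal A$ by the left ideal generated by the constraints, with generator $w$. We show that $Q\ne0$. The ordered monomials are linearly independent in $\mathcal A$, because they are so in the level $l$ quotient of $\mathrm Y(\mathfrak{gl}_N)$ [BK, Theorem 3.1]. Let $I$ be the span of those that contain a constraint. Then $1\notin I$ and $F_{-1}\subset I$.

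We claim that $F_kX\subset I$ for each generator $X$ of negative weight. We use induction on $k+\mathrm{wt}\,X$, the negative values being covered by $F_{-1}\subset I$. For an ordered monomial $M$, reordering $MX$ gives an element of $I$ plus terms $M_1[X',X]M_2$, where $X'$ is a constraint and $M_2$ is a word in constraints. The factor $[X',X]M_2$ has negative weight. By (W1), each such term therefore lies in a sum of spaces $F_{k'}X''$ of smaller total weight. This proves the claim, so $Q\neq0$.

The module $Q$ is locally nilpotent because $F_{-1}w=0$, and it is spanned by the vectors $Y^aw$. By Theorem 2.2(1), $\mathrm{Wh}(Q)=\mathbf Cw$, and $Q\otimes\mathrm{Wh}(W)\to W$ is an isomorphism for every Whittaker module $W$. This gives the equivalence. ∎

**Remark 5.4.** The hypothesis on the $a_i$ is necessary. Otherwise some coefficient of $(t_{ii}(u)-a_i(u))/\psi(u)$ acts as a nonzero scalar, which forces $P=0$.

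The generation condition is also necessary. Let $t_{ij}(u)$ act on $W=Q\otimes\mathbf C[\varepsilon]/(\varepsilon^2)$ as $(1+\varepsilon u^{-1})t_{ij}(u)$. This module satisfies the nilpotence condition. The constraint $t_{21}^{(l+1)}$ acts as $\varepsilon$ times an invertible operator, so $\mathrm{Wh}(W)\subset\varepsilon W$. Hence no projectors onto Whittaker vectors can commute with the surjection $W\to Q$.

## 6 Quantum group

### 6.1 Definitions and statement

Let $q\in\mathbf C^*$ not be a root of unity. Put $\kappa=q-q^{-1}$ and
$$R=\sum_{i,j}q^{\delta_{ij}}E_{ii}\otimes E_{jj}+\kappa\sum_{i<j}E_{ij}\otimes E_{ji}.$$
The algebra $\mathrm U=\mathrm U_q(\mathfrak{gl}_N)$ is generated by the entries of a lower triangular matrix $T=(t_{ij})$ and an upper triangular matrix $\bar T=(\bar t_{ij})$ [FRT, M]. The relations are $\bar t_{ii}=t_{ii}^{-1}$ and
$$RS_1S'_2=S'_2S_1R\qquad\text{for }(S,S')=(T,T),\ (\bar T,\bar T),\ (\bar T,T).$$
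In terms of entries,
$$q^{\delta_{ij}}s_{ia}s'_{jb}-q^{\delta_{ab}}s'_{jb}s_{ia}=\kappa\bigl(\delta_{b<a}\,s'_{ja}s_{ib}-\delta_{i<j}\,s_{ja}s'_{ib}\bigr).\tag{6.1}$$
The coproduct is $\Delta s_{ij}=\sum_ks_{ik}\otimes s_{kj}$ for $s=t,\bar t$.

Let $\mathrm U_q(\mathfrak m_N)$ be generated by the $t_{ij}$ and $\bar t_{ij}$ with $j\le n$. It is a left coideal subalgebra. Let $\mathrm U_q(\mathfrak b)$ be the Hopf subalgebra generated by the $\bar t_{ij}$ and $t_{jj}$ with $j\le n$.

**Definition 6.1.** A $\mathrm U_q(\mathfrak m_N)$-module $W$ is *Whittaker* if the $t_{ij}$ with $i>j+1$ act locally nilpotently, and the $t_{j+1,j}$ act diagonalizably with eigenvalues in $q^{\mathbf Z}$. Put
$$\mathrm{Wh}(W)=\{w\mid t_{ij}w=\delta_{i,j+1}w\ \text{ for all } i>j\}.$$

By Proposition 6.6 below, these are exactly the modules generated by Whittaker vectors.

Fix $\vec u\in(\mathbf C^*)^n$, and write $(k)=(q^{2k}-1)/(q^2-1)$ and $(k)!=(1)\cdots(k)$. For $1\le b<m\le n$, put
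$$P_{m+1,b}=\sum_{k\ge0}\frac{q^{k(k-1)}}{\kappa^k\,(k)!}\ \bar t_{bm}^{\,k}\,\bigl((t_{m+1,m}\bar t_{bb})^{-1}t_{m+1,b}\bigr)^k.$$
Let $P_{m+1,m}$ act as $(\bar t_{mm}/u_m)^k$ on the $q^k$-eigenspace of $t_{m+1,m}$. The *quantum Kirillov projector* is
$$P(\vec u)=P_{21}\,(P_{32}P_{31})\cdots(P_{N,N-1}\cdots P_{N1}).\tag{6.2}$$

**Theorem 6.2.** *On every Whittaker module $W$, the operator (6.2) is well defined. It is the unique linear operator which is the identity on $\mathrm{Wh}(W)$ and satisfies*
$$(t_{ij}-\delta_{i,j+1})P=0\quad(i>j),\qquad P(\bar t_{ij}-\delta_{ij}u_i)=0\quad(i\le j\le n).$$
*Moreover, the action map $\mathrm U_q(\mathfrak b)\otimes\mathrm{Wh}(W)\to W$ is bijective.*

### 6.2 Induction on the rank

Write $x_b=t_{Nb}$ and $y_b=\bar t_{bn}$ for $b\le n$. With all indices at most $n$, relation (6.1) gives
$$x_bx_a=qx_ax_b,\qquad y_by_a=qy_ay_b\qquad(a<b),\tag{6.3}$$
$$\bar t_{ia}x_b=q^{\delta_{ab}}x_b\bar t_{ia}+\kappa\delta_{b<a}\bar t_{ib}x_a,\qquad x_at_{jb}=q^{\delta_{ab}}t_{jb}x_a+\kappa\delta_{b<a}t_{ja}x_b,\tag{6.4}$$
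$$q^{\delta_{ij}}\bar t_{ia}y_j=y_j\bar t_{ia}-\kappa\delta_{i<j}y_i\bar t_{ja}\qquad(a<n).\tag{6.5}$$
Put
$$W'=\{w\mid x_bw=\delta_{bn}w\text{ for all }b\},\qquad W''=\sum_b(y_b-\delta_{bn}u_n)W.$$

**Lemma 6.3.**

1. *Each vector of $W$ is uniquely a finite sum $\sum_k y_1^{k_1}\cdots y_n^{k_n}w_k$ with $w_k\in W'$, where $k_n\in\mathbf Z$ and the other exponents are nonnegative.*
2. *The operator $\Pi=P_{Nn}\cdots P_{N1}$ is the projection onto $W'$ along $W''$.*
3. *The space $W'$ is stable under $\mathrm U_q(\mathfrak m_{N-1})$, and $W''$ is stable under the $\bar t_{ia}$ with $a<n$.*

*Proof.* Let $K_b=\bigcap_{a<b}\ker x_a$. By (6.3) and (6.4), it is stable under $x_b$, $y_b$, $x_n^{\pm1}$ and $\bar t_{bb}^{\pm1}$.

Suppose that $b<n$, and put $z=x_n\bar t_{bb}$. The relations give
$$y_bx_b-x_by_b=\kappa z,\qquad zx_b=q^2x_bz,\qquad zy_b=q^{-2}y_bz.$$
So $\partial=-\kappa^{-1}z^{-1}x_b$ is locally nilpotent and satisfies $\partial y_b=q^2y_b\partial+1$. Its kernel in $K_b$ is $K_{b+1}$. We have
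$$P_{Nb}=\sum_k\frac{(-1)^kq^{k(k-1)}}{(k)!}\,y_b^k\partial^k.$$
The identities
$$\partial y_b^k=q^{2k}y_b^k\partial+(k)y_b^{k-1},\qquad\partial^ky_b=q^{2k}y_b\partial^k+(k)\partial^{k-1}$$
give $\partial P_{Nb}=0=P_{Nb}y_b$.

They also give $\partial^ky_b^k=(k)!$ on $\ker\partial$. So if $\partial^{k+1}w=0$, then $\partial^k$ kills $w-y_b^k\partial^kw/(k)!$. By induction on $k$,
$$K_b=\bigoplus_{k\ge0}y_b^kK_{b+1},$$
each $y_b^k$ is injective on $K_{b+1}$, and $P_{Nb}$ is the projection to the summand $k=0$.

For $b=n$, we have $x_ny_n=q^{-1}y_nx_n$ with $y_n$ invertible. Thus $K_n=\bigoplus_{k\in\mathbf Z}y_n^kW'$ is the eigenspace decomposition of $x_n$, and $P_{Nn}y_n^kw=u_n^kw$ for $w\in W'$. This proves (1).

It also shows that $\Pi$ acts on the expansion in (1) by the substitution $y_b\mapsto\delta_{bn}u_n$. Together with (6.3), this proves (2). Part (3) follows from (6.4) and (6.5), since $\bar t_{ia}$ commutes with $y_n$ for $a<n$. ∎

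*Proof of Theorem 6.2.* We show by induction on $N$ that (6.2) is the projection onto $\mathrm{Wh}(W)$ along $\sum_{i\le j\le n}(\bar t_{ij}-\delta_{ij}u_i)W$. This implies both the relations and the uniqueness.

The space $W'$ is a Whittaker module over $\mathrm U_q(\mathfrak m_{N-1})$ with the same Whittaker vectors as $W$. We have $P=P'\Pi$, where $P'$ is the projector for $N-1$. So $P$ projects onto $\mathrm{Wh}(W)$, with kernel
$$W''+\sum_{i\le a<n}(\bar t_{ia}-\delta_{ia}u_i)W'.$$
By Lemma 6.3(3), we may replace $W'$ by $W$ in this sum, as required.

By (6.3) and (6.5), the monomials $\prod_{m=n}^1\bar t_{1m}^{\,k_{1m}}\cdots\bar t_{mm}^{\,k_{mm}}$ span $\mathrm U_q(\mathfrak b)$. Iterating Lemma 6.3(1) proves the last assertion. ∎

### 6.3 Universal module

Let $\mathrm{Rep}_q$ be the category of finite-dimensional $\mathrm U$-modules on which the $t_{ii}$ are diagonalizable with eigenvalues in $q^{\mathbf Z}$. The $t_{ij}$ with $i>j$ shift weights, so they act nilpotently on these modules. Let $\mathrm U^\le$ be the subalgebra generated by the $t_{ij}$ and $t_{ii}^{-1}$. The conditions of Definition 6.1 also make sense for $\mathrm U^\le$-modules.

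**Lemma 6.4.** *If $V\in\mathrm{Rep}_q$ and $W$ satisfies the conditions of Definition 6.1, then so does $V\otimes W$.*

*Proof.* By (6.1), the summands of $\Delta t_{ij}=\sum_{k=j}^it_{ik}\otimes t_{kj}$ commute up to factors $q^{\pm2}$. For $i>j+1$, each summand is locally nilpotent, and hence so is the sum.

For $i=j+1$, the sum is $A+B$. Here $A=t_{ii}\otimes t_{ij}$ is diagonalizable with eigenvalues in $q^{\mathbf Z}$, the operator $B=t_{ij}\otimes t_{jj}$ is nilpotent, and $AB=q^2BA$. If $Ax=\lambda x$, then $A+B$ is triangular on the span of the $B^kx$, with distinct eigenvalues $q^{2k}\lambda$. ∎

Let $V_0=\mathrm{span}(v_1,\dots,v_N)\in\mathrm{Rep}_q$ be the module defined by $T_1\mapsto R_{21}^{-1}$ and $\bar T_1\mapsto R_{12}$, with the second tensor factor acting on $V_0$. Thus $t_{ii}$ acts as $q^{-E_{ii}}$, and $t_{ij}$ acts as $-\kappa E_{ji}$ for $i>j$. For a $\mathrm U$-module $W$, the matrix
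$$\Omega=T\bar T^{-1}$$
acts on $V_0\otimes W=W^N$. This is the usual affine Hecke operator; compare [OR].

**Lemma 6.5.** *The operator $\Omega$ commutes with the action of $\mathrm U$ on $V_0\otimes W$.*

*Proof.* The matrices $T_1$ and $\bar T_1$ act on $V_0\otimes W$ as $R_{21}^{-1}T_1$ and $R_{12}\bar T_1$. For both $S=T$ and $S=\bar T$, the defining relations give
$$R_{21}^{-1}T_1S_2=S_2T_1R_{21}^{-1},\qquad R_{12}\bar T_1S_2=S_2\bar T_1R_{12}.$$
So $T_2\bar T_2^{-1}$ commutes with both matrices. ∎

Let $Q$ and $\tilde Q$ be the quotients of $\mathrm U_q(\mathfrak m_N)$ and $\mathrm U$ by the left ideals generated by the $t_{ij}-\delta_{i,j+1}$, $i>j$. We denote both generators by $w$.

**Proposition 6.6.** *Both modules are Whittaker, and $Q$ embeds in $\tilde Q$. The module $Q$ is free over $\mathrm U_q(\mathfrak b)$ on $w$, and $\mathrm{Wh}(Q)=\mathbf Cw$. For every Whittaker module $W$, the map $Q\otimes\mathrm{Wh}(W)\to W$ is an isomorphism.*

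*Proof.* We use the standard facts that the relations (6.1) for $(T,T)$ define $\mathrm U^\le$, and that $\mathrm U$ is free over $\mathrm U^\le$. Modulo the $t_{ij}$ with $i>j+1$, these relations only say that the $t_{ii}$ and $t_{j+1,j}$ commute up to powers of $q$, and the $t_{j+1,j}$ commute with each other. So $\mathrm U^\le$ has a module with a nonzero Whittaker vector. By induction to $\mathrm U$, we get $\tilde Q\ne0$.

The space $\mathrm U^\le w$ is spanned by the Laurent monomials in the $t_{ii}$ applied to $w$. It satisfies the conditions of Definition 6.1. Let $L$ be the sum of all $\mathrm U^\le$-submodules of $\tilde Q$ that satisfy them. By Lemma 6.5,
$$V_0^*\otimes V_0\otimes\tilde Q\to\tilde Q,\qquad v_i^*\otimes v_j\otimes x\mapsto\Omega_{ij}x,$$
is a module map. Lemma 6.4 then gives $\Omega_{ij}L\subset L$. Since $\bar T^{-1}=T^{-1}\Omega$, the entries of $\Omega$ together with $\mathrm U^\le$ generate $\mathrm U$. Hence $L=\tilde Q$, and $\tilde Q$ is Whittaker.

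The relation $T_2\bar T_1=R\bar T_1T_2R^{-1}$ moves each $t$ to the right of each $\bar t$ and only permutes the column indices. Therefore $Q=\mathrm U_q(\mathfrak b)w$. By Theorem 6.2 applied to $\tilde Q$, the composite $\mathrm U_q(\mathfrak b)\to Q\to\tilde Q$ is injective. So $Q$ is free on $w$, embeds in $\tilde Q$, and is Whittaker. The remaining claims follow from the last assertion of Theorem 6.2. ∎

## 7 Application: the Cremmer–Gervais $R$-matrix

Define the *quantum Kostant–Whittaker reduction* of $V\in\mathrm{Rep}_q$ by
$$\mathrm{res}(V)=\mathrm{Wh}(V\otimes Q)=\mathrm{Hom}_{\mathrm U_q(\mathfrak m_N)}(Q,V\otimes Q).$$
Composition gives natural associative maps
$$J\colon\mathrm{res}(V)\otimes\mathrm{res}(V')\to\mathrm{res}(V\otimes V'),\qquad J(\xi\otimes\eta)=(\mathrm{id}_V\otimes\eta)\circ\xi.$$

**Proposition 7.1.** *The maps $J$ are isomorphisms, and $v\mapsto P(\vec u)(v\otimes w)$ is a natural isomorphism $V\to\mathrm{res}(V)$. Hence $J$ defines a tensor structure on the forgetful functor, that is, a Drinfeld twist.*

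*Proof.* By Lemma 6.4 and Proposition 6.6, $V'\otimes Q\cong Q\otimes\mathrm{res}(V')$. Tensoring with $V$ and taking Whittaker vectors gives the first claim.

Since $\mathrm U_q(\mathfrak b)$ is a Hopf algebra with invertible antipode, $V\otimes Q$ is free over it on $V\otimes w$. So $V\otimes w$ maps isomorphically to the coinvariants for the character $\bar t_{ij}\mapsto\delta_{ij}u_i$. By Theorem 6.2, $P(\vec u)$ identifies these coinvariants with $\mathrm{res}(V)$. ∎

**Lemma 7.2.** *The vectors $\xi_k=\Omega^k(v_1\otimes w)\in V_0\otimes\tilde Q$, $0\le k\le n$, form a basis of $\mathrm{res}(V_0)$.*

*Proof.* For $i>j$, we have $t_{ij}v_1=0$ and $t_{ii}v_1=v_1$. So $\xi_0$ is a Whittaker vector, and by Lemma 6.5 so is each $\xi_k$.

We claim that
$$\xi_k\in\sum_{i\le k+1}v_i\otimes\mathrm U_q(\mathfrak m_{k+1})w,$$
where $\mathrm U_q(\mathfrak m_1)=\mathbf C$. Assume this for $k-1$. Then the components of $\bar T^{-1}\xi_{k-1}$ have indices $j\le k$ and lie in $\mathrm U_q(\mathfrak m_{k+1})w$. For such $j$, the entry $t_{ij}$ preserves this space if $i\le k+1$. If $i\ge k+2$, it kills this space, by Lemma 6.3(3) with $N$ replaced by $i$. This proves the claim, so $\xi_k\in\mathrm{res}(V_0)$.

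For $j\le n$, Theorem 6.2 gives
$$P(\vec u)\,\Omega_{1j}=P(\vec u)\,t_{11}(\bar T^{-1})_{1j}=\delta_{1j}u_1^{-2}P(\vec u).$$
So $P(\vec u)$ maps the first component of $\xi_k$ to $u_1^{-2k}w$. As $u_1$ is arbitrary, the $\xi_k$ are linearly independent. Finally, $\dim\mathrm{res}(V_0)=N$ by Proposition 7.1. ∎

Let $\sigma$ be the flip. The braiding of $V_0\otimes V_0$ is $\check R=R\sigma$, and it satisfies $\check R^2=\kappa\check R+1$.

**Theorem 7.3.** *The twisted braiding $J^{-1}\check RJ$ is*
$$\xi_a\otimes\xi_b\longmapsto q\,\xi_b\otimes\xi_a+\kappa\sum_c\eta(a,b,c)\,\xi_c\otimes\xi_{a+b-c},\tag{7.1}$$
*where $\eta(a,b,c)$ equals $1$ for $a\le c<b$, equals $-1$ for $b\le c<a$, and vanishes otherwise. This is the Cremmer–Gervais operator in the form given in [H], with $p=1$.*

*Proof.* On $V_0\otimes V_0\otimes\tilde Q$, let $\Omega_1$ be the operator $\Omega$ for the module $V_0\otimes\tilde Q$, and let $\Omega_2=\mathrm{id}\otimes\Omega$. The operator $\Omega$ is natural in the module. So $\Omega_1$ and $\Omega_2$ commute by Lemma 6.5, and
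$$J(\xi_a\otimes\xi_b)=\Omega_1^a\Omega_2^b(v_1\otimes v_1\otimes w).$$
Furthermore,
$$\Omega_1=(R_{21}^{-1}T_1)(R_{12}\bar T_1)^{-1}=\check R^{-1}\Omega_2\check R^{-1}.$$
With the quadratic relation, this gives $\check R\Omega_1=\Omega_2\check R-\kappa\Omega_2$ and $\check R\Omega_2=\Omega_1\check R+\kappa\Omega_2$. By induction on the degree of a polynomial $f$,
$$\check Rf(\Omega_1,\Omega_2)=f(\Omega_2,\Omega_1)\check R-\kappa\,\Omega_2\,\frac{f(\Omega_1,\Omega_2)-f(\Omega_2,\Omega_1)}{\Omega_1-\Omega_2}.$$
Take $f=\Omega_1^a\Omega_2^b$ and apply both sides to $v_1\otimes v_1\otimes w$, on which $\check R$ acts as $q$. Expanding the quotient gives (7.1). ∎

**Remark 7.4.** The whole two-parameter family arises by rescaling $J$. Grade $Q$ by $\deg t_{ij}=j-i+1$ and $\deg\bar t_{ij}=j-i-1$. In $V\in\mathrm{Rep}_q$, give degree $\sum(i-1)\mu_i$ to the weight space where $\bar t_{ii}=q^{\mu_i}$. Then $\mathrm{res}(V)$ is graded, $J$ preserves degrees, and $\deg\xi_k=2k$.

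Fix $\lambda\in\mathbf C^*$. If $\sum\mu_i=z$ on $V'$, multiply $J(\xi\otimes\eta)$ by $\lambda^{z\deg\xi}$. This factor is bimultiplicative, so the result is again a tensor structure. It multiplies the coefficient of $\xi_c\otimes\xi_{a+b-c}$ in (7.1) by $p^{a-c}$, where $p=\lambda^2$. This is the family of [H], and $p^{N/2}=q$ gives the original operator of [CG].
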